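\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\eps}{\varepsilon}

\keywords{Darboux transformations, Laplace transformations, completeness of Wronskian formulas, strictly hyperbolic systems}
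\subjclass{Primary 35A22, Secondary 16S32, 37K35}

\begin{document}

\title[Completeness of Wronskian and Laplace Transformations]{Completeness of Wronskian and Laplace Transformations for Strictly Hyperbolic Operators in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darboux transformations of $D_xD_y+aD_x+bD_y+c$ are known to factor into Wronskian and Laplace transformations when the Laplace chain of the operator is long enough. We remove this assumption and show that a single Wronskian always suffices. We also prove completeness for strictly hyperbolic operators of arbitrary order in two variables, written as first-order systems. Every Darboux transformation of such systems is composed of Wronskian transformations, Laplace transformations and maps of order zero, and every invertible one is a chain of Laplace transformations. Two counterexamples show that neither the passage to systems nor strict hyperbolicity can be omitted.
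\end{abstract}
\maketitle

\section{Introduction}

A Darboux transformation is a differential substitution that carries the solutions of one linear partial differential equation into solutions of another. Algebraically it is an intertwining relation $\cN\circ\cL=\cL_1\circ\cM$. For the operators
\begin{equation}\label{op:L}
\cL=D_xD_y+aD_x+bD_y+c
\end{equation}
two constructions are classical~\cite{Darboux}: the Laplace transformations, and the Wronskian formulas, which build $\cM$ from particular solutions. The completeness problem asks whether there is anything else.

Shemyakova solved this problem for total order one in~\cite{Sh12}. In~\cite{Sh13} she proved that every transformation with $\cM=D_x+qD_y+r$, $q\neq0$, is given by a Wronskian. The strongest result so far is her theorem in~\cite{Sh20}: a transformation of bi-degree $(d_1,d_2)$ is a composition of first-order Wronskian and Laplace transformations, provided that the Laplace chain of $\cL$ has length at least $d_2$ on the right or at least $d_1$ on the left. Smirnov~\cite{Smirnov} obtained discrete analogues for infinite chains. The proviso fails for all large $d_1,d_2$ when the chain terminates on both sides. This is the case for the explicitly integrable operators, such as $D_xD_y-n(n+1)/(x+y)^2$.

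Much less is known when $\cL$ has higher order. Hobby and Shemyakova~\cite{HS} classified the transformations of order one and constructed a class of invertible transformations of higher order. The general classification is posed as Problem~2 in~\cite{Sh20}. Tsarev~\cite{Ts05} showed that a strictly hyperbolic equation of order $d$ in the plane is equivalent to a first-order $d\times d$ system. He defined Laplace transformations of such systems and conjectured that they suffice to find generalized factorizations.

Our main result is a description of all Darboux transformations of strictly hyperbolic systems, and hence of strictly hyperbolic operators of any order, in two variables (Theorem~\ref{thm:main}). It needs no genericity assumption. In particular, Tsarev's transformations generate all invertible Darboux transformations up to gauge, and they bring every reducible system to block triangular form (Corollary~\ref{cor:cascade}). For the operators~\eqref{op:L} we obtain completeness within the class of scalar operators, with no condition on the Laplace chain and with the least possible number of factors (Theorem~\ref{thm:two}). Finally, factorization into first-order transformations fails within the class of scalar operators of each order $d\ge3$ (Theorem~\ref{thm:scalar:fails}), and it fails for $3\times3$ systems with a double characteristic (Theorem~\ref{thm:double:fails}).

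We regard Darboux transformations as morphisms of modules, in the spirit of~\cite{Ts08}. Two of our tools come from soliton theory: formal diagonalization by a dressing operator, see~\cite{Dickey}, and a transversality condition modelled on the big cell and the charge lattice of the multicomponent KP hierarchy, see~\cite{KvdL}. The main difficulty is that a Laplace transformation exists only when a certain coefficient is nonzero, so a prescribed sequence of them may break down. Lemma~\ref{lem:descent} shows that one of the transformations that do exist always moves closer to the target.

The paper is arranged as follows. Sec.~\ref{sec:prelim} fixes the definitions. In Sec.~\ref{sec:orders} we attach to a transformation one order for each characteristic, and in Sec.~\ref{sec:frames} we use these orders to describe the presentations of a module by first-order systems. Sec.~\ref{sec:moves} constructs the Wronskian and Laplace transformations of systems. The completeness theorems are proved in Secs.~\ref{sec:main} and~\ref{sec:two}, and the counterexamples are given in Sec.~\ref{sec:sharp}.

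\section{Preliminaries}\label{sec:prelim}

Throughout, $K$ is a differentially closed field of characteristic zero with two commuting derivations, $C$ is its field of constants, and $K[D]=K[D_x,D_y]$. We use only the following consequences of closedness. The fields $K$ and $C$ are algebraically closed; each equation $\psi_x+b\psi=f$ or $\psi_y+a\psi=f$ has a nonzero solution; and each compatible linear system $\psi_x=A\psi$, $\psi_y=B\psi$ has a fundamental matrix over $K$.

\begin{definition}
Let $\cL$ and $\cL_1$ be square matrices over $K[D]$. A \emph{Darboux transformation} from $\cL$ to $\cL_1$ is a matrix $\cM$ over $K[D]$ such that
\[
\cN\circ\cL=\cL_1\circ\cM
\]
for some $\cN$. If $\cL$ and $\cL_1$ are scalar, they are required to have the same symbol. As in~\cite{Sh13,Sh20}, we identify $\cM$ with $\cM+\cA\circ\cL$ for every $\cA$. The \emph{order} of the transformation is the least order of a representative.
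\end{definition}

Let $E(\cL)$ be the left $K[D]$-module with a column of generators $u$, called the \emph{unknowns}, and the relations $\cL u=0$. A Darboux transformation is the same thing as a homomorphism
\[
\varphi\colon E(\cL_1)\to E(\cL),
\]
namely the one that sends the unknowns of $\cL_1$ to $\cM u$. The transformation is \emph{invertible} if $\varphi$ is bijective.

Likewise, a solution $\psi\in\Ker\cL$ is a homomorphism $E(\cL)\to K$. For $w\in E(\cL)$ we write $\psi(w)$ for the result of substituting $\psi$ into the differential expression $w$. The space
\[
V=\Ker\cL\cap\Ker\cM
\]
consists of the solutions that vanish on the image of $\varphi$. The existence of fundamental matrices can be restated as follows.

\begin{lem}\label{lem:finite}
Let $Q$ be a $K[D]$-module of finite dimension $N$ over $K$. Then $\Hom(Q,K)$ has dimension $N$ over $C$, and any basis of it defines an isomorphism $Q\to K^N$.
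\end{lem}

\begin{proof}
For a basis $z$ of $Q$ we have $D_xz=Az$ and $D_yz=Bz$. The homomorphisms $Q\to K$ are the solutions of the compatible system $\psi_x=A\psi$, $\psi_y=B\psi$.
\end{proof}

A scalar operator of order $d$ is \emph{strictly hyperbolic} if its symbol is a product of $d$ pairwise non-proportional linear forms. A $d\times d$ first-order operator $AD_x+BD_y+U$ is strictly hyperbolic if $\det(AX+BY)$ is such a product.

Given finitely many such operators, we replace $D_x,D_y$ by two sufficiently general rational linear combinations $\partial,\delta$. A scalar operator, divided by a function, then has the same symbol as
\[
\cX_1\cdots\cX_d,\qquad \cX_i=\delta-\lambda_i\partial,
\]
with distinct \emph{slopes} $\lambda_i\in K$. A first-order operator can be solved for $\delta$, and diagonalization of the coefficient of $\partial$ brings it to the form
\begin{equation}\label{sys}
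\cX_iu_i=\sum_{j=1}^d a_{ij}u_j,\qquad i=1,\dots,d,\quad a_{ij}\in K.
\end{equation}
We call~\eqref{sys} a \emph{hyperbolic system} and disregard the numbering of its unknowns. A \emph{gauge transformation} multiplies each unknown by a nonzero element of $K$.

For $m\in\mathbb Z^d$ put $|m|=m_1+\dots+m_d$. Inequalities between vectors are componentwise, and $\eps_1,\dots,\eps_d$ is the standard basis of $\mathbb Z^d$.

\section{Orders along Characteristics}\label{sec:orders}

\subsection{Hyperbolic modules}

Let $R=K[\partial]$, and let $\hR=K((\partial^{-1}))$ be the skew field of formal pseudodifferential operators, with $\ord0=-\infty$. We have $\hR=R\oplus\hR_{<0}$, where $\hR_{<0}$ consists of the operators of negative order.

The ring $R$ is a left and right principal ideal domain, so finitely generated torsion-free $R$-modules are free. Its skew field of fractions lies in $\hR$, so the functor $E\mapsto\hE=\hR\otimes_RE$ is exact. If $E$ is free over $R$, we regard it as a subset of $\hE$. If $E$ is a $K[D]$-module, then $\delta$ acts on $\hE$ by $\delta(fw)=f^\delta w+f\delta w$, where $f^\delta$ is obtained by differentiating the coefficients of $f\in\hR$.

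\begin{definition}
A $K[D]$-module $E$ is \emph{hyperbolic} if it is free of finite rank $d$ over $R$ and $\hE$ has a basis $e_1,\dots,e_d$ with
\[
\delta e_i=p_ie_i,\qquad p_i\in\hR,\quad\ord(p_i-\lambda_i\partial)\le0,
\]
for distinct slopes $\lambda_i\in K$. For $w=\sum f_ie_i$ put $v_i(w)=\ord f_i$. For $m\in\mathbb Z^d$ put
\[
\hE_{<m}=\{w\in\hE: v_i(w)<m_i\text{ for all }i\},\qquad E_{<m}=E\cap\hE_{<m},
\]
and define $E_{\le m}$ in the same way.
\end{definition}

Replacing $e_i$ by $fe_i$ replaces $p_i$ by $(f^\delta+fp_i)f^{-1}$. This keeps the slope and shifts $v_i$ by an integer, which may be chosen at will. From $\cX_i(fe_j)=(f^\delta+fp_j-\lambda_i\partial f)e_j$ we get
\begin{equation}\label{eq:rules}
v_j(\cX_iw)=v_j(w)+1\quad(j\ne i),\qquad v_i(\cX_iw)\le v_i(w).
\end{equation}
In the first case the leading coefficient is multiplied by $\lambda_j-\lambda_i$.

Suppose that $w=Be$, where $B=B_0+B_1\partial^{-1}+\cdots$ is a square matrix and $B_0$ is invertible. Then $B^{-1}$ has the same form. Therefore $w_1,\dots,w_d$ is a basis of $\hE$, and
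\begin{equation}\label{eq:norm}
\max_j v_j\Big(\sum_iP_iw_i\Big)=\max_i\ord P_i\qquad(P_i\in\hR).
\end{equation}

\begin{lem}[Formal diagonalization]\label{lem:diag}
Let $E=E(\cL)$.
\begin{enumerate}[(1)]
\item If $\cL$ is a hyperbolic system, then $E$ is hyperbolic. The basis $e$ can be chosen so that $v_j(u_i-e_i)<0$ for all $i,j$.
\item If $\cL$ is a strictly hyperbolic scalar operator of order $d$, then $E$ is hyperbolic. The basis $e$ can be chosen so that all $v_i(u)=0$, $E_{\le0}=Ku$, and $E\oplus\hE_{<0}$ has codimension $d(d-1)/2$ in $\hE$ over $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Division by $\cL$, which is monic in $\delta$, shows that $E$ is free over $R$. A basis is $u_1,\dots,u_d$ in the first case and $u,\delta u,\dots,\delta^{d-1}u$ in the second.

Let $\Lambda=\mathrm{diag}(\lambda_i)$, and suppose that a basis $w$ of $\hE$ satisfies $\delta w=(\Lambda\partial+U)w$ with $\ord U\le0$. We look for $e=Gw$ with $G=1+\sum_{s\ge1}G_s\partial^{-s}$ and for a diagonal matrix $H=\sum_{s\ge0}H_s\partial^{-s}$ such that $\delta e=(\Lambda\partial+H)e$, that is,
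\[
G^\delta+G(\Lambda\partial+U)=(\Lambda\partial+H)G.
\]
The coefficient of $\partial^{-s}$, $s\ge0$, expresses $G_{s+1}\Lambda-\Lambda G_{s+1}-H_s$ through $G_1,\dots,G_s$ and $H_0,\dots,H_{s-1}$. Since the slopes are distinct, this determines an off-diagonal $G_{s+1}$ and a diagonal $H_s$. Taking $w=u$ proves~(1).

For~(2) put $w_l=\partial^{-l}\delta^lu$, $0\le l<d$. Then $\delta w=(A\partial+U)w$, where $\ord U\le0$ and $A$ is the companion matrix of $\prod(t-\lambda_i)$. The Vandermonde matrix $T=(\lambda_i^l)_{l,i}$ satisfies $AT=T\Lambda$, so the construction applies to $T^{-1}w$ and gives $w=TG^{-1}e$. The first row of $T$ consists of ones, hence all $v_i(u)=0$. The other assertions follow from~\eqref{eq:norm} and $E=\bigoplus_lR\,\partial^lw_l$.
\end{proof}

We always start with these choices of $e$ in $E(\cL)$. If $\cL$ has constant coefficients, then so have $T$ and $G$.

\begin{lem}\label{lem:semisimple}
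Let $E$ be hyperbolic.
\begin{enumerate}[(1)]
\item Every submodule $S\subset E$ is hyperbolic, and $\widehat S$ is spanned by some of the $e_i$. If $E/S$ is torsion-free over $R$, it is hyperbolic, with the images of the other $e_i$ as the basis.
\item Let $\varphi\colon E'\to E$ be a homomorphism of hyperbolic modules. Its extension $\widehat\varphi$ sends each $e_i'$ to a multiple of the basis vector with the same slope, or to zero if there is no such vector.
\end{enumerate}
\end{lem}

\begin{proof}
The lines $\hR e_i$ are simple modules over $\hR[\delta]$. The slope of a line does not depend on its generator, so lines with different slopes are not isomorphic. A submodule of a direct sum of pairwise non-isomorphic simple modules is the sum of some of them. Together with Schur's lemma and the exactness of $E\mapsto\hE$, this gives both statements.
\end{proof}

On submodules and quotients we use the functions $v_i$ inherited from $E$.

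\subsection{The type of a Darboux transformation}

\begin{definition}
Consider a Darboux transformation between two hyperbolic systems, or two strictly hyperbolic scalar operators, with the same slopes. Write $\widehat\varphi(e_i')=f_ie_i$. The \emph{type} of the transformation is the vector $m$ with $m_i=\ord f_i\in\mathbb Z\cup\{-\infty\}$. The transformation is \emph{regular} if all $m_i$ are finite, or equivalently if $\varphi$ is injective.
\end{definition}

Thus $v_i(\varphi(w))=v_i(w)+m_i$, and types add under composition. For scalar operators $m_i=v_i(\cM u)$.

\begin{lem}\label{lem:index}
Let $E'\subset E$ be hyperbolic modules of the same rank, with $E_{<m}=0$ and $E'_{<m'}=0$. Suppose that $E\oplus\hE_{<m}$ and $E'\oplus\hE_{<m'}$ have the same finite codimension in $\hE$. Then $\dim_KE/E'=|m'|-|m|$.
\end{lem}

\begin{proof}
Let $\kappa$ be the common codimension, and take $n\le m,m'$. Then $E\oplus\hE_{<n}$ has codimension $\kappa+|m-n|$ and $E'\oplus\hE_{<n}$ has codimension $\kappa+|m'-n|$. The difference is $\dim_KE/E'$.
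\end{proof}

\begin{lem}\label{lem:scalar}
Let $\cM$ be a regular Darboux transformation of type $m$ of a strictly hyperbolic scalar operator $\cL$, and let $E=E(\cL)$. Then the image of $\varphi$ has codimension $|m|$, $\dim_CV=|m|$, and
\[
\{w\in E_{\le m}:\psi(w)=0\text{ for all }\psi\in V\}=K\,\cM u.
\]
\end{lem}

\begin{proof}
Let $E'$ be the image. The isomorphism $\widehat\varphi$ shifts each $v_i$ by $m_i$. Lemma~\ref{lem:diag}(2), applied to $\cL$ and $\cL_1$, and Lemma~\ref{lem:index} give $\dim_KE/E'=|m|$ and $E'_{\le m}=K\cM u$. By Lemma~\ref{lem:finite}, $\dim_CV=|m|$ and $E'$ is the common kernel of all $\psi\in V$.
\end{proof}

\section{Frames and Corresponding First-Order Systems}\label{sec:frames}

In this section $E$ is a hyperbolic module of rank $d$.

\begin{definition}
A family $u_1,\dots,u_d\in E$ is \emph{adapted} to $m\in\mathbb Z^d$ if
\[
v_i(u_i)=m_i,\qquad v_j(u_i)<m_j\quad(j\ne i).
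\]
If it is also an $R$-basis of $E$, we call it a \emph{frame of height $m$}.
\end{definition}

\begin{lem}\label{lem:frame}
\begin{enumerate}[(1)]
\item A family adapted to $m$ is a frame if and only if $E_{<m}=0$.
\item A frame of height $m$ exists if and only if $\hE=E\oplus\hE_{<m}$.
\item For a frame of height $m$ we have $E_{\le m}=\bigoplus Ku_i$ and $E_{<m+\eps_i}=Ku_i$. In particular, the height determines the frame up to a gauge transformation.
\end{enumerate}
\end{lem}

\begin{proof}
Shift the $v_i$ so that $m=0$. An adapted family satisfies~\eqref{eq:norm}. Hence $\hE_{<0}=\bigoplus\hR_{<0}u_i$ and $\hE=(\bigoplus Ru_i)\oplus\hE_{<0}$. This proves~(1) and the necessity in~(2). Conversely, if $\hE=E\oplus\hE_{<0}$, the components of the $e_i$ in $E$ form an adapted family, which is a frame by~(1). For a frame, \eqref{eq:norm} gives $E_{\le0}=\bigoplus Ku_i$. For $c_i\in K$ we have $v_j(\sum c_iu_i)<0$ exactly when $c_j=0$, which proves~(3).
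\end{proof}

Frames are exactly the presentations of $E$ by hyperbolic systems. Indeed, the unknowns of a system form a frame by Lemma~\ref{lem:diag}(1), and isomorphisms carry frames to frames by Lemma~\ref{lem:semisimple}(2). Conversely, for a frame of height $m$ we have $\cX_iu_i\in E_{\le m}$ by~\eqref{eq:rules}, so the frame satisfies a system~\eqref{sys}. The map from the module of this system to $E$ takes an $R$-basis to an $R$-basis and is therefore an isomorphism.

\begin{lem}\label{lem:exist}
Every hyperbolic module has a frame.
\end{lem}

\begin{proof}
Take an $R$-basis $w$ of $E$ and put $\Gamma=\bigoplus\hR_{<0}w_i$, so that $\hE=E\oplus\Gamma$. The transition matrices between $w$ and $e$ have finite order, so $\hE_{<n}\subset\Gamma\subset\hE_{<n'}$ for some $n,n'$. Thus $E_{<n}=0$, and $E\oplus\hE_{<n}$ has a finite codimension $\kappa$.

If $m\ge n$ and $E_{<m}=0$, then $E\oplus\hE_{<m}$ has codimension $\kappa-|m-n|\ge0$. Hence there is a maximal such $m$. By maximality each $E_{<m+\eps_i}$ contains an element $u_i\ne0$. Since $E_{<m}=0$, we have $v_i(u_i)=m_i$. The family is adapted to $m$, and Lemma~\ref{lem:frame}(1) applies.
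\end{proof}

In particular, a strictly hyperbolic scalar operator is related to a hyperbolic system by an invertible Darboux transformation. This special case is due to Tsarev~\cite[Proposition~3]{Ts05}.

Call a submodule $S\subset E$ \emph{saturated} if $E/S$ is torsion-free over $R$. Every submodule $I$ lies in a saturated submodule of the same rank, its \emph{saturation} $E\cap\widehat I$.

\begin{lem}\label{lem:extend}
Every frame $(u_i)_{i\in J}$ of a saturated submodule $S$ extends to a frame of $E$ whose other elements project to a frame of $E/S$. The corresponding system satisfies
\begin{equation}\label{eq:block}
a_{ij}=0\qquad\text{for } i\in J,\ j\notin J.
\end{equation}
\end{lem}

\begin{proof}
Form $m\in\mathbb Z^d$ from the height of the given frame and the height of some frame of $E/S$. The natural map $E\to\hE/\hE_{<m}$ induces the analogous maps for $S$ and for $E/S$. These two are bijective by Lemma~\ref{lem:frame}(2). So the map is bijective, and $E$ has a frame of height $m$.

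For $i\in J$ the given $u_i$ lies in $E_{<m+\eps_i}$, so it may be taken as the $i$-th element of this frame. The images of the other elements are adapted to the chosen height in $E/S$ and thus form a frame. Finally, \eqref{eq:block} holds because $S=\bigoplus_{i\in J}Ru_i$ is a submodule.
\end{proof}

A system with the property~\eqref{eq:block} has two evident Darboux transformations of order zero. The \emph{projection} $u\mapsto(u_i)_{i\in J}$ leads to the closed subsystem formed by the equations with $i\in J$. Setting $u_i=0$ for $i\in J$ leaves a system for the other unknowns, and \emph{extension by zero} leads from that system to the whole one. We allow $J$ to be empty or full.

\section{Wronskian and Laplace Transformations of Systems}\label{sec:moves}

Let $E$ be the module of a system~\eqref{sys}, so that $u$ is a frame of height $0$. Put
\[
u_i^{(0)}=u_i,\qquad u_i^{(s+1)}=\partial u_i^{(s)}-\sum_{l\ne i}c_{isl}u_l,
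\]
where the $c_{isl}\in K$ are the unique functions for which $v_l(u_i^{(s+1)})<0$ for all $l\ne i$. Then $v_i(u_i^{(s)})=s$.

\subsection{Wronskian transformations}

Let $n\ge0$ and $N=|n|$. List the elements $u_i^{(s)}$ with $0\le s<n_i$ as $z_1,\dots,z_N$. They project to a basis of $\hE_{<n}/\hE_{<0}$. Since $E_{<0}=0$, they form a basis of $E_{<n}$. For solutions $\psi_1,\dots,\psi_N$ of the system put $\Delta=\det(\psi_r(z_s))$ and, if $\Delta\ne0$,
\begin{equation}\label{eq:wronskian}
\widetilde u_i=\frac1\Delta
\begin{vmatrix}
u_i^{(n_i)}&z_1&\dots&z_N\\
\psi_1(u_i^{(n_i)})&\psi_1(z_1)&\dots&\psi_1(z_N)\\
\vdots&\vdots&&\vdots\\
\psi_N(u_i^{(n_i)})&\psi_N(z_1)&\dots&\psi_N(z_N)
\end{vmatrix}.
\end{equation}
Determinants of this kind are familiar in soliton theory~\cite{MS}.

\begin{lem}\label{lem:wronskian}
The submodule $E'=\bigcap_r\Ker\psi_r$ has a frame of height $n$ if and only if $\Delta\ne0$. In this case~\eqref{eq:wronskian} is such a frame.
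\end{lem}

\begin{proof}
The submodule has finite codimension, so its rank is $d$. The condition $\Delta\ne0$ says that $E'_{<n}=0$, and is therefore necessary. If it holds, then $\widetilde u_i\in E'$ and $\widetilde u_i-u_i^{(n_i)}\in E_{<n}$. So the family is adapted to $n$, and Lemma~\ref{lem:frame}(1) applies.
\end{proof}

\begin{definition}
The Darboux transformation $u\mapsto\widetilde u$ is the \emph{Wronskian transformation} of type $n$ built on $\psi_1,\dots,\psi_N$. It is \emph{elementary} if $n=\eps_i$.
\end{definition}

An elementary Wronskian transformation has order one and requires only a solution $\psi$ with $\psi(u_i)\ne0$.

\subsection{Laplace transformations}

For $i\ne j$ put $b_{ij}=a_{ij}/(\lambda_j-\lambda_i)$. Comparing the terms of order zero in the $j$-th coordinate of~\eqref{sys}, we find that the $j$-th coordinate of $u_i$ is $b_{ij}\partial^{-1}$ plus terms of lower order. So if $a_{ij}\ne0$, then $v_j(u_i)=-1$, and we may define
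\begin{equation}\label{eq:laplace}
\widetilde u_j=u_i,\qquad
\widetilde u_l=u_l-\frac{b_{lj}}{b_{ij}}\,u_i\quad(l\ne i,j),\qquad
\widetilde u_i=u_i^{(1)}-\gamma u_i,
\end{equation}
where $\gamma\in K$ is the unique function for which $v_j(\widetilde u_i)<-1$.

\begin{lem}\label{lem:laplace}
If $i\neq j$ and $a_{ij}\ne0$, then~\eqref{eq:laplace} is a frame of $E$ of height $\eps_i-\eps_j$.
\end{lem}

\begin{proof}
The coefficients were chosen so that $v_j(\widetilde u_l)<-1$ for all $l\ne j$. The other conditions for being adapted to $\eps_i-\eps_j$ are inherited from $u$ and $u_i^{(1)}$. Further, $E_{<\eps_i-\eps_j}\subset E_{<\eps_i}=Ku_i$ and $v_j(u_i)=-1$. So $E_{<\eps_i-\eps_j}=0$, and Lemma~\ref{lem:frame}(1) applies.
\end{proof}

\begin{definition}
The invertible first-order transformation~\eqref{eq:laplace} is a \emph{Laplace transformation} of the system. A \emph{Laplace chain} of length $r\ge0$ is a composition of $r$ Laplace transformations and a gauge transformation.
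\end{definition}

Up to gauge, \eqref{eq:laplace} is the generalized Laplace transformation of Tsarev~\cite{Ts05}, who obtains it by eliminating $u_j$ from the system.

\section{Description of All Darboux Transformations of Hyperbolic Systems}\label{sec:main}

\begin{lem}[Descent]\label{lem:descent}
Suppose that the module $E$ of a system~\eqref{sys} has a frame of height $m\ne0$. Then there are $i,j$ with $a_{ij}\ne0$ and $m_i-m_j\ge2$.
\end{lem}

\begin{proof}
Suppose, on the contrary, that $m_l\ge m_i-1$ whenever $a_{il}\ne0$. We claim that
\begin{equation}\label{eq:claim}
v_j(u_i)+m_i\le m_j\qquad\text{for all }i,j.
\end{equation}
Fix $j$. The maximum of $v_j(u_i)+m_i$ over $i$ is finite, since the value at $i=j$ is $m_j$. Among the indices attaining it, choose $i$ with the largest $v_j(u_i)$.

If $i\ne j$, then~\eqref{eq:rules} and~\eqref{sys} give
\[
v_j(u_i)+1=v_j\Big(\sum_la_{il}u_l\Big).
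\]
So there is an $l$ with $a_{il}\ne0$ and $v_j(u_l)\ge v_j(u_i)+1$. As $m_l\ge m_i-1$, the index $l$ also attains the maximum, and $v_j(u_l)>v_j(u_i)$. This contradicts the choice of $i$. Hence $i=j$, which proves~\eqref{eq:claim}.

By Lemmas~\ref{lem:frame}(2) and~\ref{lem:index} we have $|m|=0$, so $m_i>0$ for some $i$. For this $i$, inequality~\eqref{eq:claim} says that $u_i\in E_{<m}$. But $E_{<m}=0$, because a frame of height $m$ exists.
\end{proof}

\begin{thrm}[Completeness for hyperbolic systems]\label{thm:main}
Let $\cM$ be a nonzero Darboux transformation between two hyperbolic systems, of any sizes and with any slopes.
\begin{enumerate}[(1)]
\item If $\cM$ is invertible, of type $m$, then it is a Laplace chain of length at most $\frac12\sum m_i^2$.
\item If $\cM$ is regular, of type $m$, then $\dim_CV=|m|$, and $\cM$ consists of $|m|$ elementary Wronskian transformations followed by a Laplace chain. Up to gauge, these elementary transformations compose to a single Wronskian transformation built on a basis of $V$. If $m\ge0$, then $\cM$ is itself a Wronskian transformation up to gauge.
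\item In general, $\cM$ consists of a Laplace chain, a projection, a regular transformation, an extension by zero and a Laplace chain, applied in this order.
\end{enumerate}
In particular, $\cM$ is a composition of Darboux transformations of order at most one between hyperbolic systems.
\end{thrm}

\begin{proof}
Let $\varphi\colon E'\to E$ be the corresponding homomorphism. If $\cM$ is regular, we identify $E'$ with its image. The unknowns of the target system then form a frame of $E'$ of height $m$.

(1) Here $E'=E$. If $m=0$, then $\cM$ is a gauge transformation by Lemma~\ref{lem:frame}(3). Otherwise apply the Laplace transformation for the pair $(i,j)$ given by Lemma~\ref{lem:descent}. What remains of $\cM$ is invertible and has type $m-\eps_i+\eps_j$. The sum of the squares of the components has dropped by $2(m_i-m_j)-2\ge2$, and induction finishes the proof.

(2) By Lemmas~\ref{lem:frame}(2) and~\ref{lem:index}, $E/E'$ has dimension $N=|m|$. By Lemma~\ref{lem:finite}, $V$ has a basis $\psi_1,\dots,\psi_N$, and the submodules
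\[
E_0=E,\qquad E_r=E_{r-1}\cap\Ker\psi_r
\]
decrease strictly to $E_N=E'$. Given a frame of $E_{r-1}$, the solution $\psi_r$ is nonzero on one of its elements. So an elementary Wronskian transformation gives a frame of $E_r$ and raises the height by some $\eps_i$.

After $N$ steps we have a frame of $E'$ of some height $n\ge0$ with $|n|=N$. By Lemmas~\ref{lem:wronskian} and~\ref{lem:frame}(3), it equals~\eqref{eq:wronskian} up to gauge. By~(1), a Laplace chain leads from it to the target frame. If $m\ge0$, the same two lemmas apply directly to the target frame.

(3) Let $S$ be the saturation of $\varphi(E')$ in $E$. The submodule $\Ker\varphi$ is saturated in $E'$, because $E$ is torsion-free. We factor $\varphi$ as
\[
E'\longrightarrow E'/\Ker\varphi\longrightarrow S\longrightarrow E.
\]
By Lemmas~\ref{lem:exist} and~\ref{lem:extend}, the four modules have frames in which the right-hand map is a projection and the left-hand map is an extension by zero. The middle map is an injection of hyperbolic modules of equal rank, so it is regular. By~(1), the new frames of $E$ and $E'$ are connected with the original ones by Laplace chains.
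\end{proof}

\begin{remark}
The theorem describes the Darboux transformations of strictly hyperbolic scalar operators of every order: one chooses frames in $E(\cL)$ and $E(\cL_1)$ by Lemma~\ref{lem:exist}. By part~(1), different choices differ by Laplace chains.
\end{remark}

\begin{cor}[Completeness of the Laplace cascade]\label{cor:cascade}
Let $E$ be the module of a hyperbolic system, and let $0=r_0<r_1<\dots<r_t=d$. Some Laplace chain brings the system to block triangular form, with diagonal blocks of sizes $r_s-r_{s-1}$, if and only if $E$ has submodules $S_1\subset\dots\subset S_t=E$ of ranks $r_1,\dots,r_t$.
\end{cor}

\begin{proof}
Here block triangular means that the first $r_s$ equations form a closed subsystem for each $s$. Their unknowns then generate the required submodules. Conversely, replace the $S_s$ by their saturations. Extend a frame of $S_1$ successively to $S_2,\dots,S_t$ by Lemma~\ref{lem:extend}, and apply Theorem~\ref{thm:main}(1).
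\end{proof}

So the cascade of~\cite{Ts05} detects every generalized factorization, if factorization is understood in terms of submodules. The corollary does not say when to stop searching for a chain.

\section{Completeness for the Operators $D_xD_y+aD_x+bD_y+c$}\label{sec:two}

Let $\cL$ be of the form~\eqref{op:L} and $E=E(\cL)$. In terms of the Laplace invariants $h=a_x+ab-c$ and $k=b_y+ab-c$,
\[
\cL=(D_y+a)(D_x+b)-k=(D_x+b)(D_y+a)-h.
\]
Every $\cM$ has a unique representative without mixed derivatives, which we use from now on. Its orders $(d_1,d_2)$ in $D_x$ and $D_y$ form the \emph{bi-degree}, and $d_1+d_2$ is the \emph{total order}.

For $\psi_1,\dots,\psi_{m+n}\in\Ker\cL$, the Darboux Wronskian $W_{m,n}$ is the operator that sends $\psi$ to the determinant with the rows
\[
(f,\ D_xf,\dots,D_x^mf,\ D_yf,\dots,D_y^nf),\qquad f=\psi,\psi_1,\dots,\psi_{m+n}.
\]
In particular, $W_{0,0}=1$. In this section a \emph{Laplace transformation} is one with $\cM=D_x+b$ and $k\ne0$, or with $\cM=D_y+a$ and $h\ne0$. A Darboux transformation is \emph{elementary} if it is a Laplace transformation, or if $\cM$ is $D_x-\psi_x/\psi$ or $D_y-\psi_y/\psi$ with $0\ne\psi\in\Ker\cL$. These classes are preserved under conjugation by functions, so factors from $K$ in a composition can always be moved to the left.

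Take $\partial=D_x+D_y$ and $\delta=D_y$, so that $\cX_1=D_y$ and $\cX_2=-D_x$. Write $v_x=v_1$ and $v_y=v_2$. By~\eqref{eq:rules}, an operator of order $r$ from $K[D_x]$ raises $v_x$ by exactly $r$ and does not raise $v_y$. The symmetric statement holds for $K[D_y]$. Hence a transformation of type $(m,n)$ has bi-degree
\begin{equation}\label{eq:bidegree}
(d_1,d_2)=(\max(m,0),\max(n,0)).
\end{equation}
The element $w=(D_x+b)u$ satisfies $(D_y+a)w=ku$. Therefore
\begin{equation}\label{eq:w}
v_x(w)=1,\qquad v_y(w)=\begin{cases}-1,&k\ne0,\\-\infty,&k=0.\end{cases}
\end{equation}

The transformations in the next lemma are classical~\cite{Darboux}. What we need is their types and images.

\begin{lem}\label{lem:first}
\begin{enumerate}[(1)]
\item If $k\ne0$, then $D_x+b$ defines an invertible Darboux transformation of type $(1,-1)$.
\item Let $\psi\in\Ker\cL$ and $\psi_x+b\psi\ne0$. Then $D_x-\psi_x/\psi$ defines a Darboux transformation of type $(1,0)$. Every Darboux transformation of $\cL$ that annihilates $\psi$ factors through it.
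\end{enumerate}
The same holds with $x,b,k$ and $y,a,h$ interchanged.
\end{lem}

\begin{proof}
(1) For $\cN=D_x+b-k_x/k$ we have
\[
\cN\cL=\big(\cN(D_y+a)-k\big)(D_x+b).
\]
The type is given by~\eqref{eq:w}, and the image has codimension $0$ by Lemma~\ref{lem:scalar}.

(2) After conjugation by $\psi$ we may assume that $\psi=1$, $c=0$ and $b\ne0$. For $\cN=D_x-b_x/b$ we have
\[
\cN\cL=\big(\cN(D_y+a)+bD_y\big)D_x.
\]
Since $D_xu=w-bu$, the type is $(1,0)$. The corresponding homomorphism is therefore injective, with image of codimension $1$. This image lies in $\Ker\psi$ and so equals it. Every homomorphism with image in $\Ker\psi$ thus factors through it.
\end{proof}

\begin{thrm}[Completeness without a condition on the Laplace chain]\label{thm:two}
Let $\cM$ be a nonzero Darboux transformation of bi-degree $(d_1,d_2)$ of an arbitrary operator~\eqref{op:L}.
\begin{enumerate}[(1)]
\item We have $\cM=f\,\cT'\circ W\circ\cT$, where $f\in K$, $\cT$ and $\cT'$ are compositions of Laplace transformations, and $W$ is a Darboux Wronskian for the operator produced by $\cT$. If $\cM$ is regular, one can take $\cT'=1$. If $d_1,d_2\ge1$, then $\cM=fW_{d_1,d_2}$.
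\item Up to a factor from $K$, the transformation $\cM$ is a composition of $d_1+d_2$ elementary transformations, and it is not a composition of fewer.
\end{enumerate}
\end{thrm}

The case $d_1=d_2=1$ of~(1) is the main theorem of~\cite{Sh13}.

\begin{proof}
Since types add, \eqref{eq:bidegree} shows that the total order is subadditive. This gives the lower bound in~(2). For the rest of~(2) it suffices to split off one elementary factor so that the total order drops by one, because a transformation of total order zero is a function. We do this along with the proof of~(1). Let $(m,n)$ be the type of $\cM$. By symmetry we may assume that either $m,n\ge0$ or $n<0$.

\smallskip
\emph{Step 1: $m,n\ge0$.} By~\eqref{eq:bidegree} this includes the case $d_1,d_2\ge1$. The space $E_{\le(m,n)}$ has the basis
\[
u,\ D_xu,\dots,D_x^mu,\ D_yu,\dots,D_y^nu.
\]
By Lemma~\ref{lem:scalar}, a basis of $V$ imposes $m+n$ linear conditions on this space of dimension $m+n+1$, and their solution space is the line $K\cM u$. So the conditions are independent, and Cramer's rule gives $\cM=fW_{m,n}$.

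Suppose that $m\ge1$; the case $n\ge1$ is symmetric. By~\eqref{eq:w}, the element $w$ lies in $E_{\le(m,n)}$ but not in $K\cM u$. So $\psi(w)=\psi_x+b\psi\ne0$ for some $\psi\in V$. Lemma~\ref{lem:first}(2) splits off an elementary factor and leaves a transformation of type $(m-1,n)$.

\smallskip
\emph{Step 2: $n<0$.} Now $\cM\in K[D_x]$. Write $\cM=\cP(D_x+b)+g$ with $\cP\in K[D_x]$ and $g\in K$. Both $v_y(\cM u)$ and $v_y(\cP w)$ are negative, so $g=0$. In particular,
\begin{equation}\label{eq:m1}
m\ge1\quad\text{for every nonzero transformation with }n<0.
\end{equation}
If $k=0$, then $n=-\infty$ by~\eqref{eq:w}. If $k\ne0$, we split off the invertible transformation $D_x+b$ and are left with the type $(m-1,n+1)$. By~\eqref{eq:m1} this can be repeated only finitely often. The factors removed form $\cT$. For finite $n$ the process ends in Step~1. For $n=-\infty$ it ends with $k=0$.

\smallskip
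\emph{Step 3: $n=-\infty$ and $k=0$.} Denote the coefficients and invariants of the target $\cL_1$ by $a_1,b_1,h_1$. Suppose that $h_1\ne0$. Then $D_y+a_1$ defines an invertible transformation of $\cL_1$ of type $(-1,1)$. Its inverse has type $(1,-1)$, so by Step~2 it is a Laplace transformation up to a factor from $K$. Hence $\cM$ is, up to such a factor, a transformation of type $(m-1,-\infty)$ followed by a Laplace transformation. By~\eqref{eq:m1} this process also stops. The factors removed form $\cT'$.

\smallskip
\emph{Step 4: $n=-\infty$ and $k=h_1=0$.} Put $w'=\cM u=\cP w$ and $z=(D_y+a_1)w'$. We have $(D_x+b_1)z=\cL_1w'=0$, so $v_x(z)=-\infty$. Also $v_y(z)=-\infty$, because $v_y(w')=-\infty$. Thus $(D_y+a_1)w'=0$. Since $(D_y+a)w=0$ as well,
\[
S=K[D_x]w\quad\text{and}\quad S'=K[D_x]w'
\]
are $K[D]$-submodules of $E$. The module $S$ is free over $K[D_x]$, as $v_x(w)$ is finite. Hence $\dim_KS/S'=\ord\cP=m-1$.

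Take a basis $\chi_1,\dots,\chi_{m-1}$ of $\Hom(S/S',K)$. The functions $\chi_r(w)$ are nonzero and are annihilated by $D_y+a$ and by $\cP$. Choose nonzero $\psi_1,\dots,\psi_m\in K$ with
\[
(D_x+b)\psi_r=\chi_r(w)\quad(r<m),\qquad(D_x+b)\psi_m=0.
\]
They all lie in $\Ker\cL\cap\Ker\cM$.

Let an operator from $K[D_x]$ of order at most $m$ annihilate all the $\psi_r$. Since it annihilates $\psi_m$, it has the form $\cQ(D_x+b)$. Then $\chi_r(\cQ w)=0$ for all $r<m$, so $\cQ w\in S'$ by Lemma~\ref{lem:finite}. Comparing orders, we get $\cQ\in K\cP$. Cramer's rule now gives $\cM=fW_{m,0}$, which completes the proof of~(1).

If $m=1$, then $\cM$ is elementary up to a factor. If $m\ge2$, Lemma~\ref{lem:first}(2) applied to $\psi_1$ splits off an elementary factor and leaves the type $(m-1,-\infty)$. This completes the proof of~(2).
\end{proof}

\begin{remark}
The factor $\cT'$ cannot be dropped. Take $\cL=D_xD_y$, $\cM=(D_x+y)D_x$ and $\cL_1=(D_x+y)D_y-1$, so that $\cL_1\cM=(D_x+y)^2\cL$. Here $h=k=0$, which forces $\cT=1$. Every $\psi\in V$ satisfies $\psi_x=0$, and no Darboux Wronskian of such solutions contains $D_x^2$.
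\end{remark}

\section{Sharpness of the Hypotheses}\label{sec:sharp}

\subsection{Scalar operators of order at least three}

One might hope that the intermediate objects in Theorem~\ref{thm:main} can be taken scalar, as they are in Theorem~\ref{thm:two}. This is false, even if factors of any bounded order are allowed.

\begin{thrm}\label{thm:scalar:fails}
Let $d\ge3$ and $N\ge2d-4$. There are a strictly hyperbolic scalar operator $\cL$ of order $d$ and an invertible Darboux transformation $\cM$ of $\cL$ of order $N$ such that every factorization of $\cM$ into Darboux transformations of scalar operators has a factor of order at least $N$.
\end{thrm}

\begin{proof}
We identify operators with constant coefficients with polynomials in $X=D_x$ and $Y=D_y$. Let $r=d-2$, and let $\zeta\in C$ be a primitive $N$-th root of unity. Put
\begin{gather*}
\ell_s=X+\zeta^{2s+r}Y-\zeta^s-\zeta^{s+r}\qquad(0\le s<r),\\
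\cL=(XY-1)\prod_{s=0}^{r-1}\ell_s,\qquad
\cM=1+\prod_{s=0}^{r-1}(X\ell_s)\prod_{t=2r}^{N-1}(X-\zeta^t).
\end{gather*}
As $N\ge2r$, the numbers $\zeta^{2s+r}$ are distinct, so $\cL$ is strictly hyperbolic.

On the hyperbola $XY=1$ we have $X\ell_s=(X-\zeta^s)(X-\zeta^{s+r})$, and therefore $\cM=X^N$. On each line $\ell_s=0$ we have $\cM=1$. So $\cM$ has no zeros on the curve $\cL=0$ and is a nonconstant unit of the reduced ring $A=C[X,Y]/(\cL)$. It defines an invertible transformation of $\cL$ into itself.

\smallskip
\emph{A polynomial $g$ that represents a nonconstant unit of $A$ has degree at least $N$.} On each line, $g$ is a nonzero constant. These constants agree, because the lines meet one another. On the hyperbola, $g=\gamma X^n$ with $0\neq\gamma\in C$ and $n\in\mathbb Z$. The points of the hyperbola with $X=1$ and $X=\zeta$ lie on the lines, so $\zeta^n=1$. If $n=0$, then $g$ is constant on the whole curve. Hence $n$ is a nonzero multiple of $N$, and $\deg g\ge N$.

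\smallskip
\emph{An invertible transformation $\cM'$ from $\cL$ to a scalar operator has order $0$ or at least $N$.} Let $m$ be its type and $E=E(\cL)$. By Lemma~\ref{lem:scalar}, $E_{\le m}=K\cM'u$. Write $\cM'=\sum f_\alpha g_\alpha$, where $g_\alpha\in C[X,Y]$ and the $f_\alpha\in K$ are linearly independent over $C$. The coordinates of $g_\alpha u$ in the basis $e$ have constant coefficients, so
\[
v_i(\cM'u)=\max_\alpha v_i(g_\alpha u).
\]
Thus all $g_\alpha u$ lie in $E_{\le m}$, and $\cM'u=fgu$ for some nonzero $f\in K$ and $g\in C[X,Y]$.

Since $gu$ generates $E$, we have $1=\cA g+\cB\cL$ for some $\cA,\cB\in K[D]$. Applying a $C$-linear projection $K\to C$ to the coefficients shows that $g$ is a unit of $A$. The same projection shows that the least order of $g+\cB\cL$ is attained for $\cB$ with constant coefficients. The assertion now follows from the previous one. In particular, $\cM$ has order $N$.

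\smallskip
Consider any factorization of $\cM$. Types add, so all the factors are regular. They correspond to injective homomorphisms whose composition is bijective, so they are all invertible. Take the first factor of positive order. It is preceded only by multiplications by functions, and together with them it forms an invertible transformation of $\cL$ of the same order. This order is therefore at least $N$.
\end{proof}

\subsection{A system with a double characteristic}

Let $\mathfrak S$ be the class of $3\times3$ first-order operators $AD_x+BD_y+U$ for which $\det(AX+BY)$ is a nonzero multiple of $XY^2$. It contains the system
\begin{equation}\label{eq:double}
D_yu_1=u_2,\qquad D_yu_2+D_xu_1=u_3,\qquad D_xu_3=u_1.
\end{equation}

\begin{thrm}\label{thm:double:fails}
The substitution $u\mapsto(D_y^2+D_x)u$ is an invertible Darboux transformation of~\eqref{eq:double} into itself. It is not a composition of Darboux transformations of order at most one between members of $\mathfrak S$.
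\end{thrm}

\begin{proof}
Eliminating $u_2$ and $u_3$, we find that the module of~\eqref{eq:double} is
\[
E=K\otimes_CC[X,Y]/\big(X(Y^2+X)-1\big).
\]
The unknowns are $1,Y,X^{-1}$, and the substitution multiplies them by the unit $X^{-1}$.

The monomials $X^nY^\eta$ with $n\in\mathbb Z$ and $\eta\in\{0,1\}$ form a $K$-basis of $E$. Give them the weights $p=2n+\eta$ and $q=-2n+\eta$. Each weight takes distinct values on distinct monomials. Extend $p$ and $q$ to $E$ by taking the maximum over the monomials that occur. Since $Y^2=X^{-1}-X$, the operator $D_y$ raises both weights by exactly $1$. The operator $D_x$ raises $p$ by exactly $2$ and does not raise $q$. So $\partial=D_x+D_y$ raises $(p,q)$ by exactly $(2,1)$.

Suppose that a factorization exists. Each member of $\mathfrak S$ can be solved for $\delta=D_y$ in terms of $\partial$, so its unknowns form a basis of its module over $R=K[\partial]$. The factors are thus given by $3\times3$ matrices over $R$. Their product is invertible and $R$ embeds in a skew field, so each of them is invertible. Hence the unknowns of each intermediate system form an $R$-basis of $E$.

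Fix one of these systems. Let $P_s$ be the $K$-span of the $\partial$-derivatives of order at most $s$ of its unknowns. Then $\dim P_s=3(s+1)$, and $D_x$ and $D_y$ map $P_s$ into $P_{s+1}$. Let $\alpha$ and $\beta$ be the maxima of $p$ and $q$ on $P_0$, and put
\[
F_s=\{z\in E:\ p(z)\le\alpha+2s,\ q(z)\le\beta+s\}\supset P_s.
\]
We claim that $\beta$ is even.

Choose $z\in P_0$ attaining both maxima; this is possible because $P_0$ is not a union of two proper subspaces. The elements $D_x^2z$, $D_xD_yz$, $D_y^2z$ of $P_2$ have $p=\alpha+4,\ \alpha+3,\ \alpha+2$, and the last one has $q=\beta+2$. So they are linearly independent modulo $F_1$. As $\dim P_2/P_1=3$, it follows that $P_2\cap F_1=P_1$.

Thus $\partial^2z'\notin F_1$ for every nonzero $z'\in P_0$. Since $\partial$ shifts the weights exactly, $\partial^sz'\notin F_{s-1}$ for all $s\ge0$. Every nonzero element of $E$ is such a $\partial^sz'$ plus an element of $P_{s-1}$, where $P_{-1}=0$, and so it lies outside $F_{s-1}$. We conclude that
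\[
F_0=P_0,\qquad F_{-1}=0.
\]
The three monomials spanning $F_0$ have distinct weights $p$ in $[-\beta,\alpha]$. The odd one of the numbers $-\beta$, $1-\beta$ is not among these weights, because $q=2-p$ for a monomial with odd $p$. Hence $\alpha+\beta\ge3$. If $\beta$ were odd, the monomial $X^{(1-\beta)/2}$ would have $q=\beta-1$ and $p=1-\beta\le\alpha-2$. It would then lie in $F_{-1}=0$. This proves the claim.

A transformation of order at most one takes the new unknowns from $P_1$, so it increases $\beta$ by at most $1$. By the claim it cannot increase $\beta$ at all. But $\beta=2$ for the initial unknowns $1,Y,X^{-1}$, and $\beta=4$ for the final unknowns $X^{-1},X^{-1}Y,X^{-2}$. This is a contradiction.
\end{proof}

\section{Conclusions}

For the operators~\eqref{op:L}, Darboux Wronskians and Laplace transformations account for all Darboux transformations of all orders, whatever the length of the Laplace chain. Together with maps of order zero, their analogues do the same for all strictly hyperbolic operators in the plane, once these are written as first-order systems. Sec.~\ref{sec:sharp} shows that the statement extends neither to scalar intermediate operators of higher order nor to systems of a fixed size with multiple characteristics.

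We have not classified the Darboux transformations of operators with multiple characteristics or with more than two independent variables. It also remains open to bound the length of the chain in Corollary~\ref{cor:cascade} in terms of the coefficients of the system. Such a bound would turn the Laplace cascade into a decision procedure for reducibility.

\end{document}
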